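\documentclass[aps,prx,reprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\W}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathsf S}
\begin{document}
\title{The Cost of Quantum State Conversion with a Limited Number of Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
How much entropy must a state conversion produce when only $N$ thermal auxiliaries are available? For auxiliaries of fixed size and bounded energy range, Mishra and Senthilkumar found the limit $N\to\infty$ for full-rank states of fixed dimension $d$. We determine the optimum at a prescribed $N$, for states of any rank and arbitrary joint unitaries. The lower bound and the construction agree up to $o(1+\log^2d/N)$ and a vanishing output error, uniformly in the states and the dimension, as $N/\log d\to\infty$. The cost is a minimum over one real parameter. It combines the known potential, evaluated on truncated spectra, with a squared transport distance between surprisal distributions divided by twice the total available heat capacity. A budget of order $\log^2d$ collisions therefore suffices to approach the asymptotic cost of every reachable conversion, and this order is optimal. For states without large eigenvalues the cost is a squared Wasserstein distance, which can be large even when the entropy barely changes. For noisy pure states the optimal strategy switches discontinuously at a critical budget.
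\end{abstract}
\maketitle

\section{Introduction}
An asymptotic cost describes what can be done with an unlimited supply of thermal auxiliaries. It leaves open how large the supply must be, and what the best protocol does when the supply is short. Both questions matter for a register of many qubits, where a protocol that treats the levels one pair at a time needs exponentially many operations.

We study them in the collision model of Mishra and Senthilkumar \cite{source}. A $d$-level system meets fresh $m$-level auxiliaries whose eigenvalue ratios are at most $R$. Those authors proved that the least entropy production between full-rank states is a difference of spectral potentials when the number of collisions is unrestricted. They left the optimum at a given collision count $N$ open. We find that optimum to leading order whenever the number of collisions per qubit is large. The result holds for all reachable pairs, without a rank assumption, and its error is uniform in $d$. The law of Ref.~\cite{source} is its limit at fixed $d$.

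Three features are invisible in that limit. The auxiliary dimension enters the cost, through the largest admissible heat capacity. The whole distribution of the surprisal $-\log p_i$ matters, and not only its mean. Finally, the cost is generally not the asymptotic value plus a fixed multiple of $1/N$: a short budget can make it optimal to accept more of the loss caused by the cap.

Finite collision budgets have been studied mainly at fixed dimension. Taranto \emph{et al.} derived a thermodynamic length for swap protocols and proved its optimality for a qubit with qubit auxiliaries \cite{taranto}. Mishra and Senthilkumar showed that resonant permutations improve on it for qudits, and described quasistatic protocols by a local Finsler norm \cite{finsler}. Lower bounds in terms of heat capacity or entropy change are due to Reeb and Wolf \cite{reeb} and, for noninteracting baths, to Lipka-Bartosik and Perarnau-Llobet \cite{lipka}. Richens, Alhambra, and Masanes obtained corrections for a single bath of finite heat capacity \cite{richens}. The geometric ceilings used below come from algorithmic cooling \cite{raeisi,clivaz}, and potential bounds under control constraints appear in Ref.~\cite{kw}. Wasserstein distance in position space governs finite-time Langevin dissipation \cite{aurell}; here the transported variable is the surprisal. What we add is the formula for the optimum, a converse that does not assume quasistatic driving, and protocols that attain it with a number of collisions polylogarithmic in $d$.

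Section~\ref{sec:model} fixes the model, and Sec.~\ref{sec:law} states the law and gives the structure of its proof. Sections~\ref{sec:budgets} and \ref{sec:scope} discuss consequences and scope. The appendices contain the remaining proofs.

\section{Operations and the cost at a fixed budget}\label{sec:model}
The input and target are known states of dimension $d\ge2$, with decreasing spectra $p$ and $q$. Zero eigenvalues are allowed. Logarithms are natural, and $\Lambda=\log d$. For a nonnegative vector $x$, write $|x|$ for its mass, $X_k$ for the sum of its $k$ largest entries, and $H(x)=-\sum_ix_i\log x_i$. Set $X_k=|x|$ for $k\ge d$. Majorization is denoted by $\prec$, and $u_J$ is the uniform distribution on $J$ levels.

Fix $m\ge2$ and $R>1$. A collision applies any joint unitary to the system and a fresh $m$-level auxiliary, whose state $\tau$ may be chosen subject to
\begin{equation}
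 \lambda_{\max}(\tau)\le R\,\lambda_{\min}(\tau).\label{eq:cap}
\end{equation}
System rotations are free. If the system spectrum changes from $x$ to $x'$ and the auxiliary leaves in state $\tau_{\rm out}$, the entropy production is \cite{reeb}
\begin{equation}
 \sigma=\tr[(\tau-\tau_{\rm out})\log\tau]+H(x')-H(x).\label{eq:sigma}
\end{equation}
The first term is the heat in thermal units. A protocol $\Pi$ has total cost $\Sigma(\Pi)$ and output spectrum $p_\Pi$. We study
\begin{equation}
 \cost_N^\eta(p\to q)=\inf\{\Sigma(\Pi):\tfrac12\|p_\Pi-q\|_1\le\eta\},
\end{equation}
where $\Pi$ ranges over protocols with $N$ collisions. Identity collisions are permitted.

Let $\gamma=\gamma_{d,R}$ be the probability vector with $\gamma_i\propto R^{-i}$. Its partial sums are $\Gamma_k=(1-R^{-k})/(1-R^{-d})$. Let $L_x$ be the least concave majorant of the points $(\Gamma_k,X_k)$, $0\le k\le d$, and put
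\begin{equation}
 \Phi(x)=\int_0^1L_x'\log L_x'.\label{eq:phi}
\end{equation}
Call $(p,q)$ \emph{reachable} if $L_q\le L_p$. In this notation, Theorem~1 of Ref.~\cite{source} states that, for full-rank $p$ and $q$,
\begin{equation}
 \lim_{\eta\downarrow0}\lim_{N\to\infty}\cost_N^\eta(p\to q)=\Phi(p)-\Phi(q)\label{eq:old}
\end{equation}
if the pair is reachable, and that the limit is infinite otherwise. Its proof also shows that every finite protocol satisfies
\begin{equation}
 L_{p_\Pi}\le L_p,\qquad\Sigma(\Pi)\ge\Phi(p)-\Phi(p_\Pi).\label{eq:oldbound}
\end{equation}
These two inequalities extend to any rank by continuity.

We also use the \emph{ceiling property} \cite{clivaz,source}. Call $y$ $R$-separated if $y_i\ge Ry_{i+1}$ for all $i$. The $km$ largest entries of $y\otimes\tau$ then sum to $Y_k$. Hence, if $x\prec y$, the row sums of any $d\times m$ array $Z\prec x\otimes\tau$ are again majorized by $y$.

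\section{A dissipation law at a prescribed collision count}\label{sec:law}
The law has three ingredients. The first is the largest heat capacity of an auxiliary. With $E_a=-\log\tau_a$, define
\begin{equation}
 V=\max_\tau V_\tau,\qquad V_\tau=\sum_a\tau_a[E_a-H(\tau)]^2,\label{eq:V}
\end{equation}
the maximum being taken under Eq.~\eqref{eq:cap}. For $m=2$ it is $\max_{1\le t\le R}t\log^2t/(1+t)^2$.

The second is the quantile function of the surprisal,
\begin{equation}
 s_p(u)=-\log p_i\qquad(P_{i-1}<u\le P_i).
\end{equation}
Writing $\|\cdot\|_I$ for the norm of $L^2(I)$, set
\begin{align}
 \W_\theta(p,q)^2&=\bigl(\|s_p\|_{[0,\theta]}+\|s_q\|_{[0,\theta]}\bigr)^2\nonumber\\
 &\quad+\|s_p-s_q\|_{[\theta,1]}^2.\label{eq:W}
\end{align}
Thus $\W_0$ is the quadratic Wasserstein distance between the two surprisal distributions. For $\theta>0$, $\W_\theta$ is the length of the shortest route that at some moment places mass $\theta$ at zero surprisal.

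The third is the truncation $p^\theta$, the vector with partial sums $\min\{P_k,\theta\}$. Let $\Theta_N$ be the set of $\theta\in[P_N,1]$ such that
\begin{equation}
 Q_k\le L_{p^\theta}(\Gamma_k)\qquad\text{for all }k\le\min\{N,d\}.\label{eq:admissible}
\end{equation}
This set is closed, its elements satisfy $\theta\ge Q_N$, and it contains $1$ for a reachable pair. Define
\begin{equation}
 \boxed{F_N(p,q)=\min_{\theta\in\Theta_N}
 \left[\Phi(p^\theta)-\Phi(q^\theta)+\frac{\W_\theta(p,q)^2}{2VN}\right].}\label{eq:law}
\end{equation}

\begin{theorem}[Dissipation with $N$ collisions]\label{thm:law}
For every $\eps>0$ there is $C=C(\eps,m,R)$ with the following property. Let $d\ge2$, let $N\ge C\log d$, and let $(p,q)$ be a reachable pair of any ranks. Put $\Delta=\eps(1+\Lambda^2/N)$.

(i) Every $N$-collision protocol from $p$ to $q$ has $\Sigma\ge F_N(p,q)-\Delta$.

(ii) Some $N$-collision protocol takes $p$ to within trace distance $\eps$ of $q$ and has $\Sigma\le F_N(p,q)+\Delta$.
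\end{theorem}

Part (i) applies to the actual output of any protocol. Let $F_N^\eta$ be the infimum of $F_N(p,q')$ over reachable $q'$ within distance $\eta$ of $q$. Then, for $\eta\ge\eps$,
\begin{equation}
 F_N^\eta-\Delta\le\cost_N^\eta(p\to q)\le F_N^{\eta-\eps}+\Delta.\label{eq:sandwich}
\end{equation}
When $N\ge d$, only $\theta=1$ is allowed. Letting $N\to\infty$ therefore gives Eq.~\eqref{eq:old} for every rank.

The parameter $\theta$ is the largest probability that the protocol ever gathers on a small set of levels. Only gathered probability can help to change the large eigenvalues efficiently, which explains the truncated potentials. Gathering it and spreading it out again takes collisions, which explains the last term.

To prove the theorem it suffices to consider an arbitrary sequence of problems with $N/\Lambda\to\infty$, and to obtain cost errors $o(1+\Lambda^2/N)$ and output errors $o(1)$ along a subsequence. All asymptotic notation refers to such a sequence. From here on, $\eps\in(0,1/3)$ is an auxiliary constant that is sent to zero last. Implied constants may depend on $m,R,\eps$. The letter $C$ denotes constants depending only on $m,R$, and $\omega$ denotes functions depending only on $R$ that tend to zero with their argument. Appendix~\ref{app:continuity} gives $|\Phi|\le C$ and $\W_\theta\le2\Lambda+3$.

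\subsection{Reduction to stochastic steps}
A \emph{stochastic step} chooses an admissible $\tau$ and a doubly stochastic matrix $T$. It maps $x$ to the row sums $x'$ of $Z=T(x\otimes\tau)$, at cost
\begin{equation}
 \sigma=\sum_{i,a}Z_{ia}E_a-|x|H(\tau)+H(x')-H(x).\label{eq:step}
\end{equation}
A \emph{mixing} applies a doubly stochastic matrix to $x$ alone. It costs the entropy increase and is not counted as a step.

\begin{lemma}\label{lem:horn}
Every collision acts on the spectrum as a stochastic step of the same cost. Conversely, $n$ stochastic steps and any number of mixings that take $p$ to $q$ can be replaced by $n+\lceil\log_md\rceil$ collisions with the same endpoints and total cost.
\end{lemma}
\begin{proof}
For a collision $U$, take $T_{ia,jb}=|\langle i,a|U|j,b\rangle|^2$. Here $j$ and $i$ label eigenbases of the incoming and outgoing system states, and $a,b$ label an eigenbasis of $\tau$.

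For the converse, suppose that the actual spectrum majorizes the prescribed vector $x$. The joint spectrum then majorizes $Z$. By the Schur--Horn theorem \cite{marshall}, some unitary makes $Z$ the diagonal of the joint state. This collision has the prescribed heat. Its reduced state has diagonal $x'$, so its spectrum majorizes $x'$. Mixings preserve the hypothesis without any action.

At the end, rotate the system so that its diagonal is $q$, and label the levels in base $m$. A uniform auxiliary in level $a$ can apply the phase $e^{2\pi\mathrm iaj/m}$ when a chosen digit equals $j$. This removes coherences in that digit at zero heat. After all digits are treated the spectrum is $q$. Total cost depends only on total heat and the endpoints.
\end{proof}

The last stage is the exact implementation of a noisy operation \cite{scharlau}. Postponing it to the end means that its collisions are paid for only once.

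\subsection{The lower bound}
If $N\ge\Lambda^3$, then $\Lambda^2/N\to0$, and part (i) follows from Eq.~\eqref{eq:oldbound} with $\theta=1$. We therefore assume
\begin{equation}
 \Lambda\to\infty,\qquad\Lambda\ll N\le\Lambda^3.\label{eq:regime}
\end{equation}

For one step, put $w_{jb}=x_j\tau_b$, $v_{ia}=x_i'\tau_a$, and $B(w,v)=w\log(w/v)-w+v\ge0$. As in the Nussbaum--Szko\l a representation of relative entropy \cite{ns}, Eq.~\eqref{eq:step} becomes
\begin{equation}
 \sigma=\sum_i\sigma_i,\qquad
 \sigma_i=\sum_{a,j,b}T_{ia,jb}B(w_{jb},v_{ia}).\label{eq:rows}
\end{equation}
Rows with $x_i'=0$ contribute zero. For any other row, $\sigma_i/x_i'$ is the relative entropy between the distributions $T_{ia,jb}w_{jb}/x_i'$ and $T_{ia,jb}\tau_a$ on $(a,j,b)$.

Call a row \emph{heavy} if $x_i'\ge1/N$, and \emph{light} otherwise. The two parts of Eq.~\eqref{eq:law} are paid by these two kinds of row, so the bounds add. Let $\theta_0$ be the largest value of $X_N$ along the protocol, and put $\theta=\min\{1,\theta_0+\eps\}$.

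\begin{lemma}[Heavy rows]\label{lem:heavy}
Eventually $\theta\in\Theta_N$, and the heavy rows of all collisions contribute at least
\[
 \Phi(p^\theta)-\Phi(q^\theta)-\omega(\eps)-o(1+\Sigma).
\]
\end{lemma}

\begin{lemma}[Light rows]\label{lem:light}
If $n$ consecutive collisions take $x$ to $y$, their light rows contribute at least
\[
 \frac{\W_0(x,y)^2}{2V(n+\eps N)}-\frac{\eps\Lambda^2}{N}-o(1+\Sigma).
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lower}. Let $x^*$ be a spectrum at which $\theta_0$ is attained. Equation~\eqref{eq:quantile} gives $\|s_{x^*}\|_{[0,\theta]}\le\sqrt\eps\Lambda+O(\log N)$. Replace $s_{x^*}$ by zero on $[0,\theta]$ and use the triangle inequality, first in the plane and then in $L^2[\theta,1]$. This yields
\begin{multline}
 \W_0(p,x^*)+\W_0(x^*,q)\\
 \ge\W_\theta(p,q)-2\sqrt\eps\Lambda-O(\log N).
\end{multline}
Apply Lemma~\ref{lem:light} before and after $x^*$, using $A_1^2/n_1+A_2^2/n_2\ge(A_1+A_2)^2/(n_1+n_2)$. Adding Lemma~\ref{lem:heavy} gives
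\begin{equation*}
 (1+o(1))\Sigma\ge F_N-\omega(\eps)-C\sqrt\eps\,\Lambda^2/N-o(1).
\end{equation*}
Since $F_N=O(1+\Lambda^2/N)$ and $\eps$ is arbitrary, part (i) follows.

\subsection{Attainability}
The construction uses \emph{packets}: spectra whose surprisal distribution is a Gaussian of width $\Lambda^{3/5}$. A packet is narrow compared with the distances of order $\Lambda$ that it travels. It is also wide enough that the spectrum of its product with an auxiliary depends on the auxiliary almost only through the entropy. The same insensitivity of broad spectra underlies embezzling \cite{vandam}.

Let $\tau$ attain Eq.~\eqref{eq:V}, and let $\tau'$ be a nearby distribution with $H(\tau)-H(\tau')=b$. A permutation then approximately implements
\begin{equation}
 (\text{packet at }s)\otimes\tau\longmapsto(\text{packet at }s+b)\otimes\tau'.
\end{equation}
Its cost is close to $D(\tau'\Vert\tau)$, which can be made $b^2/(2V)+O(|b|^3)$. Packets on disjoint sets of levels can use different $\tau'$ in the same collision. They can therefore move at different speeds and in opposite directions, which realizes a Wasserstein geodesic.

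The protocol has five stages. It first turns everything except the $N$ largest eigenvalues into packets. It then moves packets until mass $\theta$ lies on $e^{o(\Lambda)}$ levels. On those levels it converts the large eigenvalues of $p$ into those of $q$, at cost $\Phi(p^\theta)-\Phi(q^\theta)$. It next moves the packets to their final positions, and finally turns them into the remainder of $q$.

The first, third, and fifth stages must use only $o(N)$ collisions. Appendix~\ref{app:small} achieves this by compressing nearly reversibly to very few levels, where Eq.~\eqref{eq:old} is applied. Appendix~\ref{app:packets} treats the transport, and Appendix~\ref{app:completion} joins the stages.

\section{Collision budgets and a change of strategy}\label{sec:budgets}
In this section $N/\Lambda\to\infty$. We write $\cost_N\simeq G$ if $\cost_N^\eta=G+o(1+\Lambda^2/N)$ whenever $\eta\to0$ sufficiently slowly.

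\subsection{States without large eigenvalues}
\begin{corollary}\label{cor:wasserstein}
For reachable pairs with $p_1\to0$ and $q_1\to0$,
\begin{equation}
 \cost_N(p\to q)\simeq\frac{1}{2VN}\int_0^1[s_p(u)-s_q(u)]^2\,du.\label{eq:wasserstein}
\end{equation}
\end{corollary}
\begin{proof}
The lower bound is trivial if $N\ge\Lambda^3$. Otherwise it follows from Lemma~\ref{lem:light} and Eq.~\eqref{eq:Wcontinuity}.

For the upper bound take $\theta=\min\{1,\max(P_N,Q_N)+\eps\}$. If $\theta<1$, then eventually $Q_k\le\min\{kq_1,\theta-\eps\}\le\theta\Gamma_k$ for all $k\le N$. Thus $\theta\in\Theta_N$. By Lemma~\ref{lem:continuity}, the potential difference tends to zero. By Eq.~\eqref{eq:quantile}, one of $s_p,s_q$ has norm at most $\sqrt\eps\Lambda+O(\log N)$ on $[0,\theta]$. Hence $\W_\theta\le\W_0+2\sqrt\eps\Lambda+O(\log N)$.
\end{proof}

For $n$ copies of fixed full-rank states, the surprisal concentrates. The cost is then $n^2(\Delta S)^2/(2VN)$, where $\Delta S$ is the entropy change per copy. A heat-capacity bound of the kind derived in Ref.~\cite{reeb} is thus attained by sequential collisions.

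In general the entropy change is not enough. Let $p$ be nearly flat on $d^{1/2}$ levels. Let $q$ have half its mass nearly flat on $d^{1/4}$ levels and half on $d^{3/4}$ levels. The entropies differ by $O(1)$, so a bound proportional to $(\Delta S)^2/N$ tends to zero. Equation~\eqref{eq:wasserstein} gives $\Lambda^2/(32VN)$, which diverges when $N\ll\Lambda^2$.

\subsection{How many collisions the asymptotic law needs}
\begin{corollary}\label{cor:budget}
Fix $\eta>0$. For all sufficiently large $d$, every reachable pair, and $N\ge3\Lambda^2/(V\eta)$,
\begin{equation}
 \cost_N^\eta(p\to q)\le\Phi(p)-\Phi(q)+\eta.
\end{equation}
The order $\Lambda^2$ is necessary: $\Phi(u_d)=\Phi(\gamma)=0$, whereas
\begin{equation}
 \cost_N(u_d\to\gamma)\simeq\frac{\Lambda^2}{2VN}.\label{eq:reset}
\end{equation}
\end{corollary}
\begin{proof}
Use $\theta=1$ and $\W_1\le2\Lambda+3$ in Theorem~\ref{thm:law}. For $u_d\to\gamma$, both $\W_0$ and $\W_1$ equal $\Lambda+O(1)$. The lower bound is obtained as in Corollary~\ref{cor:wasserstein}.
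\end{proof}

The construction in Ref.~\cite{source} changes two populations per collision, so it needs $\Omega(d)$ collisions for $u_d\to\gamma$. Corollary~\ref{cor:budget} reduces the count exponentially.

For $n$ system qubits, $m=2$, and $R\ge12$, one has $V\approx0.439$. Equation~\eqref{eq:reset} is then $0.547\,n^2/N$, and the target has ground population at least $1-1/R$. The lower bound of Ref.~\cite{lipka} gives $n^2/(3N)$ to leading order. Erasing the qubits one at a time with optimal, uncapped swaps \cite{taranto,lipka} costs $\pi^2n^2/(8N)\approx1.23\,n^2/N$.

\subsection{Noisy pure states}
Fix $1-1/R<y<x<1$. Let $p$ and $q$ have largest eigenvalues $x$ and $y$, with the remaining mass uniform on $d-1$ levels. Suppose that $d\to\infty$ and $N/\Lambda^2\to\kappa\in(0,\infty)$.

Since $q\prec p$, every $\theta\ge P_N$ is allowed. The majorant $L_{p^\theta}$ tends to the broken line through $(0,0)$, $(1-1/R,x)$, and $(1,\theta)$, and likewise for $q$. Equation~\eqref{eq:sandwich} and the estimates of Appendix~\ref{app:continuity} give
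\begin{equation}
 \cost_N(p\to q)\simeq\min_{x\le\theta\le1}
 \left[c(\theta)+\frac{e(\theta)}{2V\kappa}\right],
\end{equation}
where $e(\theta)=(\sqrt{\theta-x}+\sqrt{\theta-y})^2$ and
\begin{align}
 c(\theta)&=x\log x-y\log y-(x-y)\log(R-1)\nonumber\\
 &\quad+(\theta-x)\log(\theta-x)-(\theta-y)\log(\theta-y).
\end{align}
The function $c$ is strictly decreasing and $e$ is strictly increasing. The ratio $[c(x)-c(\theta)]/[e(\theta)-e(x)]$ tends to zero as $\theta\downarrow x$, because its denominator has a square-root singularity. It therefore attains a positive maximum at some $\theta_c>x$. Write this maximum as $1/(2V\kappa_c)$.

For $\kappa<\kappa_c$ the unique minimizer is $\theta=x$, so the protocol leaves the existing noise in place. For $\kappa>\kappa_c$ every minimizer is at least $\theta_c$, so it first gathers a finite fraction of the noise. The optimal strategy jumps at $\kappa_c$. The value $c(1)$ predicted by Eq.~\eqref{eq:old} is approached only as $\kappa\to\infty$.

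\section{What the law determines, and what it leaves open}\label{sec:scope}
For $\Lambda\ll N\ll\Lambda^2$, the theorem gives the coefficient of $\Lambda^2/N$. For $N$ of order $\Lambda^2$, it gives the cost up to a vanishing error. For $N\gg\Lambda^2$ the transport term lies within the additive $o(1)$. In particular, we do not obtain the coefficient of $1/N$ at fixed $d$, which depends on resonances \cite{finsler}. Budgets of only a constant number of collisions per qubit are also outside the theorem.

The constant in Theorem~\ref{thm:law} is not explicit, because one step uses compactness. As in Ref.~\cite{source}, the states are known and joint unitaries are unrestricted. The budget counts auxiliaries, and the gate complexity of a collision is not bounded. A returned memory is covered by treating it as part of the system.

\section{Conclusion}
With many collisions per qubit, the least dissipation of a bounded-auxiliary conversion is given by the one-parameter minimization in Eq.~\eqref{eq:law}. Large eigenvalues pay a difference of potentials, and small eigenvalues pay for the transport of their surprisal. The two costs are coupled through the probability that the protocol gathers on few levels. The unlimited-budget law becomes accurate for all states on the scale $N\sim\log^2d$.

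\section*{Data and code availability}
The work is analytical. No code, simulations, or experimental data were used.

\appendix

\section{Continuity estimates}\label{app:continuity}
\begin{lemma}\label{lem:continuity}
Let $x,y$ have mass at most $2$ and possibly different dimensions, both at least $k$. If their masses and first $k$ partial sums agree within $\eta$, then
\[
 \|L_x-L_y\|_\infty\le\eta+CR^{-k}.
\]
Moreover $|\Phi(x)-\Phi(y)|\le\omega(\|L_x-L_y\|_\infty)$. Both statements remain true if data points after the $k$th, other than the endpoint, are omitted from a majorant.
\end{lemma}
\begin{proof}
All slopes lie in $[0,2R/(R-1)]$, which also bounds $\Phi$. The first $k$ abscissae in the two dimensions differ by at most $CR^{-k}$. Later abscissae exceed $1-R^{-k}$, and concavity gives $L(\Gamma)\ge\Gamma L(1)$. Hence either majorant, raised by $\eta+CR^{-k}$, lies above the data of the other.

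The slopes are monotone and bounded, so integration by parts gives $\int(L_x'-L_y')^2\le C\|L_x-L_y\|_\infty$. Uniform continuity of $t\log t$ on bounded intervals completes the proof.
\end{proof}

The same comparison shows that $L_x(\Gamma)=|x|\Gamma+o(1)$ if the largest entry of $x$ is $o(1)$.

Among any $k$ entries of a probability vector, those below $e^{-t}/k$ have total mass at most $e^{-t}$. On those $k$ entries, the positive part of the surprisal minus $\log k$ therefore has $L^2$ norm at most $\sqrt2$. For a set $I$ of measure $|I|$, this gives
\begin{equation}
 \|s_x\|_I\le\sqrt{|I|}\Lambda+\sqrt2,\quad
 \|s_x\|_{[0,X_N]}\le\log N+\sqrt2.\label{eq:quantile}
\end{equation}
In particular $\W_\theta\le\|s_p\|_{[0,1]}+\|s_q\|_{[0,1]}\le2\Lambda+3$.

Suppose $\|x-y\|_1\le\eta$. Indices with $x_i/y_i\notin[1/2,2]$ carry mass at most $2\eta$. A maximal coupling thus has surprisals within $\log2$ outside an event of probability at most $3\eta$. The quantile coupling is optimal on the line \cite{villani}, so Eq.~\eqref{eq:quantile} gives
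\begin{equation}
 \W_0(x,y)\le C(1+\sqrt\eta\,\Lambda).\label{eq:Wcontinuity}
\end{equation}
The triangle inequality also gives $|\W_\theta(p,x)-\W_\theta(p,y)|\le\W_0(x,y)$.

\section{Heavy and light rows}\label{app:lower}
\subsection{Proof of Lemma~\ref{lem:heavy}}
Put $\vartheta=\theta_0+\eps$. For a spectrum $x$ on the trajectory, let $\hat L_x$ be the least concave majorant of $(\Gamma_k,X_k)$, $0\le k\le N$, and $(1,\vartheta)$. Let $\ell_i$ be its slope on $[\Gamma_{i-1},\Gamma_i]$, and put $\hat\Phi(x)=\sum_i\gamma_i\ell_i\log\ell_i$. By Lemma~\ref{lem:continuity}, $\hat\Phi(x)$ differs from $\Phi(x^\theta)$ by at most $\omega(\eps)+o(1)$. The vector $y_i=\gamma_i\ell_i$ is $R$-separated and has mass $\vartheta$.

We first show that $\hat L_{x'}\le\hat L_x$ in each step. For $k\le N/m$, $X_k'$ is at most the sum of the $km$ largest entries of $x\otimes\tau$. This sum has the form $\sum_{j\le N}t_jx_j$, where $t_j\ge0$ is the auxiliary weight selected in row $j$ and is nonincreasing in $j$. Summation by parts bounds it by $\sum_jt_jy_j$. By the ceiling property this is at most $Y_k=\hat L_x(\Gamma_k)$. For $N/m<k\le N$, eventually
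\[
 X_k'\le\vartheta-\eps\le\vartheta\Gamma_k\le\hat L_x(\Gamma_k).
\]
If $\vartheta\le1$, it follows that $Q_k\le\hat L_p(\Gamma_k)\le L_{p^\theta}(\Gamma_k)$ for $k\le N$. Otherwise $\theta=1$. In both cases $\theta\in\Theta_N$.

Next,
\begin{equation}
 \hat\Phi(x)-\vartheta\log\vartheta
 =\max_h\Bigl[h\cdot x-\vartheta\log\sum_i\gamma_ie^{h_i}\Bigr],\label{eq:dual}
\end{equation}
where $h$ is nonincreasing and vanishes after index $N$. Indeed, $h\cdot x\le h\cdot y$ by summation by parts, and the Gibbs variational inequality for $y/\vartheta$ bounds the bracket by the left side. Equality holds for $h_i=\log(\ell_i/\ell_d)$, since this sequence drops only at contact points. Fix that choice of $h$.

We have $\ell_d\ge\eps$, so $h_1=O(1)$. If $k$ is the last index with $h_k>0$, then $(\Gamma_k,X_k)$ is a vertex of $\hat L_x$. Therefore
\begin{equation}
 x_k\ge\gamma_k\ell_d=\gamma_k\frac{\vartheta-X_k}{1-\Gamma_k}\ge\eps(R-1).
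\end{equation}
If $h_j>0$ and row $i$ is light, then $w_{jb}\ge\eps(1-1/R)Nv_{ia}$. Hence $B(w_{jb},v_{ia})\ge w_{jb}[\log N-O(1)]$, and a light row satisfies
\begin{equation}
 \sum_{a,j,b}T_{ia,jb}w_{jb}h_j\le O(\sigma_i/\log N).\label{eq:leak}
\end{equation}

Put $h_i'=0$ on light rows. On heavy rows define $h_i'\ge0$ by $e^{h_i'}=\sum_{a,j,b}\tau_aT_{ia,jb}e^{h_j}$. The Gibbs inequality for the two distributions following Eq.~\eqref{eq:rows} gives
\begin{equation}
 \sum_{a,j,b}T_{ia,jb}w_{jb}h_j\le\sigma_i+x_i'h_i'.\label{eq:heavyrow}
\end{equation}
There are at most $N$ heavy rows, so the decreasing rearrangement $h''$ of $h'$ is allowed in Eq.~\eqref{eq:dual}. It satisfies $h'\cdot x'\le h''\cdot x'$. For a suitable permutation $\tilde\gamma$ of $\gamma$,
\[
 \sum_i\gamma_ie^{h_i''}\le\sum_jz_je^{h_j},\qquad
 z_j=\sum_{i,a,b}\tilde\gamma_i\tau_aT_{ia,jb}.
\]
The transpose of $T$ is doubly stochastic, so the ceiling property gives $z\prec\gamma$. Thus $\sum_i\gamma_ie^{h_i''}\le\sum_j\gamma_je^{h_j}$. This is a dual form of the reverse-process argument in Ref.~\cite{source}.

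The left sides of Eqs.~\eqref{eq:leak} and \eqref{eq:heavyrow} sum over rows to $h\cdot x$. Using Eq.~\eqref{eq:dual} for $x'$, we conclude that
\[
 \hat\Phi(x)-\hat\Phi(x')\le\sum_{i\ \rm heavy}\sigma_i+O(\sigma/\log N).
\]
Summing over collisions proves the lemma.

\subsection{A one-step inequality}
Put $\delta=\Lambda/N$ and $\langle\varphi\rangle_x=\sum_ix_i\varphi(-\log x_i)$. Let $\varphi$ be smooth, bounded, and constant on $(-\infty,\log(NR)]$. Assume $\varphi^{(k)}=O(\delta\Lambda^{1-k})$ for $1\le k\le4$. We claim that
\begin{multline}
 \langle\varphi\rangle_{x'}-\langle\varphi\rangle_x
 \le\sum_{i\ \rm light}\sigma_i+\frac V2\langle\varphi'^2\rangle_{x'}\\
 +O(\delta\sigma+\delta/\Lambda^2+\delta^2/\Lambda+\delta^3).\label{eq:onestep}
\end{multline}

Define $\psi(s)=(\varphi-\frac12V_\tau\varphi'')(s-H(\tau))$. Since $|E_a-H(\tau)|\le\log R$, Taylor expansion gives
\[
 \sum_a\tau_a\psi(s+E_a)=\varphi(s)+O(\delta/\Lambda^2).
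\]
Let $\Psi(w)=w\psi(-\log w)$, with $\Psi(0)=0$. Up to $O(\delta/\Lambda^2)$, the left side of Eq.~\eqref{eq:onestep} equals $\sum\Psi(v_{ia})-\sum\Psi(w_{jb})$.

We have $|\Psi''(w)|\le O(\delta)/w$, whereas $\partial_w^2B=1/w$. Hence
\[
 \Psi(v)-\Psi(w)\le-\Psi'(v)(w-v)+O(\delta)B(w,v).
\]
Multiply by $T_{ia,jb}$ and sum. The last term contributes $O(\delta\sigma)$. In a row with $x_i'>0$, the linear term is $x_i'\sum_a(c_a-\tau_a)g_a$, where $c_a=Z_{ia}/x_i'$ and $g_a=-\Psi'(v_{ia})$.

On a heavy row $g_a$ is independent of $a$, so this term vanishes. On a light row, with $s=-\log x_i'$,
\[
 \tilde g_a:=g_a-\sum_b\tau_bg_b=-\varphi'(s)[E_a-H(\tau)]+O(\delta/\Lambda).
\]
The Gibbs inequality gives
\begin{align*}
 \sum_a(c_a-\tau_a)g_a&\le D(c\Vert\tau)+\log\sum_a\tau_ae^{\tilde g_a}\\
 &\le D(c\Vert\tau)+\tfrac12V\varphi'(s)^2+O(\delta^2/\Lambda+\delta^3).
\end{align*}
Finally, $x_i'D(c\Vert\tau)\le\sigma_i$ by data processing. This proves Eq.~\eqref{eq:onestep}.

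\subsection{Proof of Lemma~\ref{lem:light}}
We use the Hamilton--Jacobi form of transport duality \cite{bgl,villani}. Append $\lfloor\eps N\rfloor$ identity collisions, and call the resulting count $t_*N$, so that $\eps/2\le t_*\le2$. Let $\mu$ and $\nu$ be the laws of $\min\{s_x/\Lambda,2\}$ and $\min\{s_y/\Lambda,2\}$. The cutoff affects mass at most $e^{-\Lambda}$, and their Wasserstein distance is $W_2(\mu,\nu)=\W_0(x,y)/\Lambda+o(1)$.

Kantorovich duality supplies a $(2/t_*)$-Lipschitz function $\chi$ on $[0,2]$, which we normalize by $\chi(0)=0$ and extend by constants, such that
\begin{gather*}
 \frac{W_2(\mu,\nu)^2}{2t_*}=\int U_0(t_*,\cdot)\,d\nu-\int\chi\,d\mu,\\
 U_0(t,z)=\min_{z'}\Bigl[\chi(z')+\frac{(z-z')^2}{2t}\Bigr].
\end{gather*}
The Hopf--Lax function $U_0$, with $U_0(0,\cdot)=\chi$, is bounded and Lipschitz with constants depending only on $\eps$. It is nonincreasing in $t$, and almost everywhere it satisfies
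\begin{equation}
 \partial_tU+\tfrac12(\partial_zU)^2\le0.\label{eq:HJ}
\end{equation}
So does $U_0(t,\max\{z,2\eps'\})$ for any $\eps'>0$. Average this function over displacements in $[0,\eps']\times[-\eps',\eps']$ with a smooth kernel, and call the result $U$. By convexity, $U$ satisfies Eq.~\eqref{eq:HJ} everywhere. It is independent of $z$ for $z\le\eps'$, and its derivatives are bounded in terms of $\eps$ and $\eps'$. Choose $\eps'$, depending only on $\eps,m,R$, so that $|U-U_0|\le V\eps/4$ for $z\ge0$.

The functions
\[
 \varphi_k(s)=\frac{\Lambda^2}{VN}U(k/N,s/\Lambda)
\]
eventually meet the hypotheses of Eq.~\eqref{eq:onestep}, because $\log N=o(\Lambda)$. Equation~\eqref{eq:HJ} gives
\[
 \varphi_{k+1}-\varphi_k\le-\tfrac12V\varphi_k'^2+O(\delta^2/N).
\]
Apply Eq.~\eqref{eq:onestep} with $\varphi_k$ to collision $k+1$ and sum. The quadratic terms cancel. The accumulated error is $O(\delta\Sigma+1/\Lambda)+o(\Lambda^2/N)$. The endpoint terms sum to at least
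\[
 \frac{\W_0(x,y)^2}{2Vt_*N}-\Bigl(\frac\eps2+o(1)\Bigr)\frac{\Lambda^2}{N}.
\]
Since $t_*N\le n+\eps N$, the lemma follows.

\section{Fast conversions on few levels}\label{app:small}
In this appendix and the next, assume Eq.~\eqref{eq:regime} and put $r=\Lambda^{2/3}$. A mass is \emph{negligible} if it is $O(N^{-3})$.

\subsection{Accounting for errors}
An error $\eta$ in trace norm can change the entropy by $\eta\Lambda$, which is too much for our purposes. We control errors by pointwise domination instead.

A \emph{plan} is a sequence of stochastic steps and mixings on nonnegative vectors of mass at most $2$, interspersed with two kinds of fictitious edit. \emph{Padding} adds a vector $z\ge0$ and is charged $g(|z|)$, where $g(t)=t\log(2e/t)$. \emph{Deletion} removes a nonnegative vector of negligible mass, and may be used $O(N)$ times. A level is \emph{parked} if no later operation touches it.

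\begin{lemma}\label{lem:plan}
Run a plan of at most $N$ steps with its edits omitted. The $\ell_1$ distance of the output from the planned output is at most the total edited mass. The cost is at most the planned cost, including charges, plus $o(1)$.
\end{lemma}
\begin{proof}
The first claim holds because the operations are linear and stochastic. For a fixed sequence of operations, let $\Sigma(x)$ be its cost on input $x$. Heat is linear in $x$, and
\[
 0\le H(x)+H(z)-H(x+z)\le g(|z|)
\]
both at the input and at the output. Thus $|\Sigma(x+z)-\Sigma(x)-\Sigma(z)|\le g(|z|)$. Equations~\eqref{eq:step} and \eqref{eq:rows} give $0\le\Sigma(z)\le|z|(N\log R+\Lambda)$. Consequently
\begin{align}
 \Sigma(x)&\le\Sigma(x+z)+g(|z|),\label{eq:padding}\\
 \Sigma(x+z)&\le\Sigma(x)+g(|z|)+O(N|z|).\nonumber
\end{align}
Remove the edits from last to first, applying these inequalities to the operations that follow each edit. The deletions contribute $O(1/N)$ in total.
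\end{proof}

Plans can be rescaled, applied to a direct summand, or applied to the first factor of $x\otimes z$. For $|z|\le1$ the last operation does not increase their cost. Whenever one summand acquires a factor $c>1$, we pad the other unparked levels by the same factor. The product of all such factors will be $1+o(1)$, and we suppress it.

A vector $x$ with $\|x-y\|_1\le\eta\le1$ can be \emph{repaired} to $y$. If $\eta$ is negligible, delete and pad. Otherwise, park the levels where $x_i>(1+\sqrt\eta)y_i$, which carry mass at most $2\sqrt\eta$. Replace them by empty levels and pad up to $(1+\sqrt\eta)y$. The padded mass is $O(\sqrt\eta)$, in any dimension.

Write $x\Rightarrow y$ if some plan takes $x$ to $y$, apart from parked levels, with $o(N)$ steps, cost $o(1+\Lambda^2/N)$, and total edited and parked mass $o(1)$. We also require that it park at most $N^{O(1)}$ levels, and use at most $N^{O(1)}$ more levels than the larger of the two supports.

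\subsection{A reversible protocol of polynomial length}
\begin{lemma}\label{lem:short}
Let $x,y\prec\gamma_{J,\sqrt R}$. For $n\ge CJ^3$, at most $n$ stochastic steps, together with mixings, take $x$ exactly to $y$ at cost at most $CJ^4/n$.
\end{lemma}
\begin{proof}
Let $h>0$ be small. An elementary move changes a pair of entries $(A,A')$ to $(A+M,A'-M)$ so that their ratio is multiplied by $e^{\pm h}$. Both ratios are required to lie in $[1,\sqrt Re^h]$. Following Ref.~\cite{source}, take
\[
 \tau\propto(t,1,\ldots,1),\qquad t=\frac{A+(m-1)M}{A'-M},
\]
and exchange the joint entries $A'\tau_1$ and $A\tau_2$. This transfers exactly $M$. Since $|M|\le ChA'$, we have $|\log t-\log(A/A')|\le Ch$, so the cap holds for small $h$. The heat is $M\log t$, and the cost is at most $Ch|M|$.

To \emph{sharpen} a sorted vector with threshold $\varrho$, raise any adjacent ratio below $\varrho$ by one move, sort, and repeat. Each move could also be made by a two-level auxiliary of ratio at most $\varrho e^h$. By the ceiling property, a vector majorized by $\gamma_{J,\varrho e^h}$ stays so. Its entries therefore stay above $e^{-CJ}$.

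A move on levels $i,i+1$ raises $\log x_i$ by $\alpha$ and lowers $\log x_{i+1}$ by $\alpha'\ge\alpha$, where $\alpha+\alpha'=h$. It increases $-\sum_ii\log x_i$ by at least $h/2$, and sorting does not decrease that sum. The sum lies in $[0,CJ^3]$, so sharpening stops after at most $CJ^3/h$ moves. Each move also lowers $\sum_iix_i$ by $M$, and sorting does not raise it. The total cost is thus at most $CJh$. The final vector is $\varrho$-separated and so majorizes $\gamma_{J,\varrho}$. The reversed sequence obeys the same bounds on length and cost.

Sharpen $x$ with threshold $\sqrt R$ and $y$ with threshold $\sqrt Re^{-h}$. The results satisfy
\[
 \gamma_{J,\sqrt Re^{-h}}\prec y^*\prec\gamma_{J,\sqrt R}\prec x^*\prec\gamma_{J,\sqrt Re^h}.
\]
The derivative of $H(\gamma_{J,e^\lambda})$ is $-\lambda$ times the variance of the level index, which is bounded uniformly in $J$ for $\lambda$ near $\frac12\log R$. Mixing $x^*$ to $y^*$ therefore costs at most $Ch$. Finish by reversing the sharpening of $y$, and take $h=CJ^3/n$.
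\end{proof}

\subsection{Compression}
\begin{lemma}\label{lem:compress}
Let $J_0\to\infty$, and let $x$ have mass at most $1$ and at most $e^{3r}$ nonzero entries. There is a vector $\bar x$ of the same mass, with at most $J_0$ nonzero entries, such that $x\Rightarrow\bar x$, $\bar x\Rightarrow x$, and $|\bar X_k-X_k|\le Ck/J_0$ for all $k$.
\end{lemma}
\begin{proof}
We describe one round on a vector with $J>J_0$ nonzero entries. Let $K$ be the least integer for which $\eta:=R^{-K/2}\le\min\{J,N\}^{-4}$. Both $u_{2K}$ and
\[
 v=(1-\eta)u_K\oplus\eta u_K
\]
are majorized by $\gamma_{2K,\sqrt R}$, whose $K$th partial sum is $1/(1+\eta)$.

Divide the smallest $\lfloor J/2\rfloor$ nonzero entries into consecutive blocks of size $2K$, leaving any remainder alone. These entries are at most $2/J$. Define $x'$ by replacing each block, of mass $w$, with $wu_K$. The new entries are at most $4/J$, so the $k$th partial sum changes by at most $4k/J$. The support shrinks to at most $4J/5$.

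Averaging one block changes it in $\ell_1$ norm, and raises its entropy, by at most $2K$ times its range. For the entropy this follows from $\log t\le t-1$. The ranges sum to at most $2/J$, so both total changes are at most $4K/J$.

To go from $x$ to $x'$, average the blocks. They now form a product $u_{2K}\otimes z$. Apply Lemma~\ref{lem:short} to take the first factor to $v$, and repair. To return, pad each $wu_K$ to $wv/(1-\eta)$, take $v$ to $u_{2K}$, and repair. Each repair has error $O(K/J+\eta)$. This is negligible for $J\ge N^4$, and is $O(J^{-1/2})$ otherwise.

There are $O(r)$ rounds, with geometrically decreasing $J$. Their charges, averaging costs, and edited masses total $O(J_0^{-1/4}\log J_0)+o(1)$. They park $O(N^4)$ levels. Give each round $\lfloor N/(r\log N)\rfloor$ steps, which is much more than $K^3=O(\log^3N)$. The total count is $O(N/\log N)$, and the costs from Lemma~\ref{lem:short} sum to $O(r^2\log^5N/N)=o(\Lambda^2/N)$.
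\end{proof}

\subsection{Using the asymptotic law}
\begin{lemma}\label{lem:compact}
For each $J$ and $\eta>0$ there is $n(J,\eta)$ such that every reachable pair $(x,y)$ of probability vectors on $J$ levels admits $n(J,\eta)$ stochastic steps with $\ell_1$ error below $\eta$ and cost below $\Phi(x)-\Phi(y)+\eta$.
\end{lemma}
\begin{proof}
Put $x_t=(1-t)x+t\gamma_{J,R}$, and define $y_t$ likewise. Then $L_{x_t}(\Gamma)=(1-t)L_x(\Gamma)+t\Gamma$, so $(x_t,y_t)$ is a reachable full-rank pair. Take a nearly optimal protocol from Eq.~\eqref{eq:old}, regard it as a sequence of stochastic steps, and run it on $x$. Equation~\eqref{eq:padding} does not depend on the number of steps, and $(1-t)x\le x_t$. Thus both strict inequalities hold for small $t$. For this fixed protocol they persist in a neighborhood of $(x,y)$. The set of reachable pairs is compact, so finitely many protocols suffice.
\end{proof}

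\begin{lemma}\label{lem:small}
Let $x,y$ have equal mass at most $1$, at most $e^{3r}$ nonzero entries each, and $L_y\le L_x+o(1)$. Then $x\Rightarrow y$, except that the cost is increased by $\Phi(x)-\Phi(y)$.
\end{lemma}
\begin{proof}
If the mass tends to zero, compress $x$, park it, and create $y$ by padding. Otherwise pass to a subsequence and rescale the mass to $1$.

Let $J_0\to\infty$ slowly, put $\eta=J_0^{-1/2}$, and take $\bar x,\bar y$ from Lemma~\ref{lem:compress}. Apply Lemma~\ref{lem:continuity} with $k$ of order $\log J_0$. It gives $L_{\bar y}\le L_{\bar x}+\eta$ when the majorants are computed in any dimension $J_1\ge J_0$. The potentials change by $o(1)$.

Put $c=1-1/R$, $t=2\eta/c$, and $y'=(1-t)\bar y+tu_{J_1}$. We check that $(\bar x,y')$ is reachable in dimension $J_1$ if $J_1$ is large in terms of $J_0$. Let $L=L_{\bar x}(\Gamma_k)\ge\Gamma_k\ge c$. For $1\le k\le cJ_1/2$,
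\[
 Y_k'\le(1-t)(L+\eta)+tc/2\le L.
\]
For $cJ_1/2<k<J_1$, we have $Y_k'\le1-t/J_1\le1-R^{-k}\le L$.

Compress $x$, apply Lemma~\ref{lem:compact} to $(\bar x,y')$, repair the output to $\bar y$, and expand to $y$. Since $\Phi(y')=\Phi(y)+o(1)$, the cost is as claimed. If $J_0$ grows slowly enough, both $J_1$ and $n(J_1,\eta)$ are $o(N)$.
\end{proof}

In particular, if two such vectors of equal mass have largest entries $o(1)$, then $x\Rightarrow y$ and $y\Rightarrow x$ with no extra cost.

\section{Transport of packets}\label{app:packets}
For a vector $z$, let $\mu_z$ be the measure that places mass $z_i$ at $-\log z_i$. Conversely, let $\nu$ be a finite measure with compact support in $[r/9,\infty)$. Define a nonincreasing function $\phi_\nu\ge0$ on $(0,\infty)$ by requiring that $\{\phi_\nu\ge e^{-s}\}$ have length $\int_{s'\le s}e^{s'}d\nu(s')$. Let $[\nu]$ be the vector with entries $\int_{i-1}^i\phi_\nu$.

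This vector has the same mass as $\nu$, and it has $\lceil\int e^sd\nu\rceil$ nonzero entries. If $\nu\le\nu'$, then $[\nu]\le[\nu']$. Comparing two measures with their minimum shows that $\|[\nu]-[\nu']\|_1\le\|\nu-\nu'\|_1$. Multiplying $[\nu]$ by $c$ amounts to multiplying $\nu$ by $c$ and shifting it by $-\log c$. Finally, for $|z|\le1$,
\begin{equation}
 [\nu]\oplus[\nu']\approx[\nu+\nu'],\qquad[\nu]\otimes z\approx[\nu*\mu_z],\label{eq:calculus}
\end{equation}
up to a permutation and an $\ell_1$ error $O(e^{-r/9})$. Indeed, the corresponding identities for $\phi_\nu$ are exact after decreasing rearrangement. Discretization changes a monotone function in $L^1$ by at most its supremum, and rearrangement contracts $L^1$ distances.

Let $f$ be the Gaussian density with mean $r/4$ and standard deviation $w=\Lambda^{3/5}$, restricted to $[r/8,3r/8]$ and normalized. The discarded mass is smaller than every power of $1/N$, since $r/w=\Lambda^{1/15}$. Write $f_s=f(\cdot-s)$. A packet of mass $\pi$ at position $s$ is the vector $[\pi f_s]$.

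\begin{lemma}\label{lem:transport}
Let $\zeta,\zeta'$ be measures of equal mass at most $1$ on $[0,\Lambda-r/2]$, and let $\eps N\le n\le N$. Some $n$-step plan takes $[f*\zeta]$ to $[f*\zeta']$ at cost at most
\[
 \frac{W_2(\zeta,\zeta')^2}{2Vn}+o(1+\Lambda^2/N).
\]
It edits mass $o(1)$ and uses at most $O(de^{-r/8})+N^{O(1)}$ levels.
\end{lemma}
\begin{proof}
Round both measures down to multiples of $N^{-3}$. This changes the two vectors negligibly and changes $W_2$ by $O(N^{-3})$. An optimal coupling now has $N^{O(1)}$ atoms, moving mass $\pi_j$ from $s_j$ to $s_j'$. By Eq.~\eqref{eq:calculus}, we may split the vector into the corresponding packets, on disjoint levels. In each step packet $j$ must advance by $v_j=(s_j'-s_j)/n=O(\delta)$, where $\delta=\Lambda/N$.

Every step uses a maximizer $\tau$ of Eq.~\eqref{eq:V}. Put $\tilde E_a=E_a-H(\tau)$. The distribution $\tau_a(1-t\tilde E_a/V)$ has entropy $H(\tau)-t+O(t^2)$, and its relative entropy to $\tau$ is $t^2/(2V)+O(|t|^3)$. For each small $b$, the inverse function theorem therefore gives $\tau'$ with $\|\tau'-\tau\|_1=O(|b|)$ and
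\begin{equation}
 H(\tau')=H(\tau)-b,\quad D(\tau'\Vert\tau)=\frac{b^2}{2V}+O(|b|^3).\label{eq:tilt}
\end{equation}
This is an outgoing distribution, so it need not obey the cap.

Let $\mathcal G$ be an untruncated Gaussian density with mean $s_0$ and standard deviation $w$. With $\xi=[s-s_0-H(\tau)]/w^2$,
\begin{align*}
 (\mathcal G*\mu_\tau)(s)&=\mathcal G(s-H(\tau))\,M(\tau,\xi,w^{-2}),\\
 M(\tau,\xi,\lambda)&=\sum_a\tau_a\exp(\xi\tilde E_a-\lambda\tilde E_a^2/2).
\end{align*}
Shifting $\mathcal G$ by $b$ and replacing $\tau$ by $\tau'$ leaves both $\xi$ and the prefactor unchanged. For every positive $\tau$, we have $M(\tau,0,0)=1$ and $\partial_\xi M(\tau,0,0)=0$. Hence the derivative of $M$ in $\tau$ is $O(\xi^2+\lambda)$. On the support of the truncated convolution, $|\xi|=O(r/w^2)$. For $b=O(\delta)$ it follows that
\begin{equation}
 f_s*\mu_\tau\le(1+\eta)\,f_{s+b}*\mu_{\tau'},\label{eq:domination}
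\end{equation}
apart from a mass smaller than every power of $1/N$. Here $\eta$ is a sufficiently large constant times $\delta r^2/w^4=\Lambda^{-1/15}/N$.

For packet $j$ choose $b_j=v_j-\log(1+\eta)$, with corresponding $\tau_j'$, and let $s$ be its current position. The vector
\[
 y_j=[(1+\eta)\pi_jf_{s+b_j}]=(1+\eta)[\pi_jf_{s+v_j}]
\]
is the desired next packet, up to the common factor. By Eqs.~\eqref{eq:calculus} and \eqref{eq:domination}, a permutation of the joint levels produces an array $Z\le\bigoplus_jy_j\otimes\tau_j'$, apart from negligible mass. Comparing masses shows that these two arrays are within $O(\eta)$ in $\ell_1$. A negligible deletion and a padding of mass $O(\eta)$ turn the row sums into $\bigoplus_jy_j$.

For a permutation, Eq.~\eqref{eq:step} equals $\sum Z_{ia}E_a$ minus the conditional entropy of $a$ given $i$. The modulus of continuity of that conditional entropy depends only on $m$ \cite{alicki}. Including the charge, the step therefore costs
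\[
 \sum_j\pi_jD(\tau_j'\Vert\tau)+O(\eta\log N).
\]
Now $n\eta\log N\to0$, $\eta=o(\delta)$, and $n\delta^3=o(\Lambda^2/N)$. Summing with Eq.~\eqref{eq:tilt} gives the stated cost and edited mass. All surprisals are at most $\Lambda-r/8+O(1)$, which gives the level count.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:law}}\label{app:completion}
Let $\theta$ minimize Eq.~\eqref{eq:law}. If $d$ is bounded along a subsequence, then eventually $\theta=1$, and Lemmas~\ref{lem:compact} and \ref{lem:horn} prove part (ii). Suppose $d\to\infty$. If $N>\Lambda^3$, use only $\lfloor\Lambda^3\rfloor$ collisions. The same $\theta$ remains allowed, and the transport term is $o(1)$ for either count. We may thus assume Eq.~\eqref{eq:regime}.

\subsection{Forming the packets}
Delete the $\lceil d/N^3\rceil$ smallest entries of $p$, which creates a reserve of empty levels. Beyond rank $N$, also delete all entries below $1/(dN^3)$. Both masses are negligible. Put $J=\lceil e^r\rceil$. Split what remains into the first $N$ entries $p_{\le N}$, a middle part ending at rank $J^2$, and a tail.

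Group the nonzero tail entries into consecutive blocks of size $J$, delete an incomplete last block, and replace each block by its average. Tail entries are at most $J^{-2}$, so these edits have mass $O(1/J)$. The tail is now $u_J\otimes z$, and $\mu_z$ is supported in $[0,\Lambda-r/2]$.

Lemma~\ref{lem:small} gives $u_J\Rightarrow[f]$, which we apply to the first factor. It also takes the middle part, of mass $\pi$, to $[\pi f]$. By Eq.~\eqref{eq:calculus}, the result is, up to negligible edits,
\begin{equation}
 p_{\le N}\oplus[f*\zeta_p].\label{eq:packetform}
\end{equation}
Here $\zeta_p$ consists of $\mu_z$ and an atom at zero that brings its mass to $1-P_N$.

Let $\alpha_p$ be the quantile function of $\zeta_p$, placed on $(P_N,1]$ and extended by zero. The first $J^2$ entries of $p$ have surprisal $O(r)$ in $L^2$, and the averaged tail has been shifted by $\log J$. Equation~\eqref{eq:Wcontinuity} controls the edits. Hence $\|\alpha_p-s_p\|_{[0,1]}=O(r)=o(\Lambda)$.

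Define $\zeta_q$ and $\alpha_q$ in the same way. The conversions above are available in both directions, so the analogue of Eq.~\eqref{eq:packetform} for $q$ can be taken to a vector negligibly far from $q$.

\subsection{Transport and conversion}
Put $A_p=\|\alpha_p\|_{[0,\theta]}$, $A_q=\|\alpha_q\|_{[0,\theta]}$, and $\lambda=A_p/(A_p+A_q)$, with $\lambda=1/2$ if both norms vanish. Let $\alpha$ vanish on $[0,\theta]$ and equal $(1-\lambda)\alpha_p+\lambda\alpha_q$ on $(\theta,1]$. Then
\[
 \|\alpha_p-\alpha\|_{[0,1]}=\lambda W,\qquad
 \|\alpha-\alpha_q\|_{[0,1]}=(1-\lambda)W,
\]
where $W$ is Eq.~\eqref{eq:W} evaluated on $\alpha_p,\alpha_q$. Thus $W=\W_\theta(p,q)+o(\Lambda)$.

Use Lemma~\ref{lem:transport} to move the packets from $\alpha_p$ to $\alpha$ in $\lceil(\lambda(1-3\eps)+\eps)N\rceil$ steps. The state then contains the summand $x$ below, which we want to replace by $y$:
\[
 x=p_{\le N}\oplus[(\theta-P_N)f],\qquad
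 y=q_{\le N}\oplus[(\theta-Q_N)f].
\]
Both have mass $\theta$ and fewer than $e^{3r}$ nonzero entries. Their first $N$ partial sums agree with those of $p^\theta$ and $q^\theta$ within $Ne^{-r/8}$. Equation~\eqref{eq:admissible} implies $L_{q^\theta}\le L_{p^\theta}+R^{-N}$. By Lemmas~\ref{lem:continuity} and \ref{lem:small}, $x$ can be taken to $y$ in $o(N)$ steps at cost at most
\[
 \Phi(p^\theta)-\Phi(q^\theta)+o(1+\Lambda^2/N).
\]
Now move the packets from $\alpha$ to $\alpha_q$ in $\lceil((1-\lambda)(1-3\eps)+\eps)N\rceil$ steps, and convert them to the remainder of $q$. The two transports together cost at most
\[
 \frac{W^2}{2V(1-3\eps)N}+o(1+\Lambda^2/N).
\]

\subsection{Counting levels and collisions}
The plan fits in $d$ levels. Each tail has at most $d/J$ blocks, so the two tail conversions park or borrow at most $N^{O(1)}d/J$ levels. The other conversions use $O(e^{3r})$ levels, and the transports use $O(de^{-r/8})+N^{O(1)}$. All these counts are $o(d/N^3)$. They fit in the reserve left free by the edited input and by the edited target.

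The plan has at most $(1-\eps)N+o(N)$ steps, and its edited and parked masses are $o(1)$. Lemma~\ref{lem:plan} removes the edits. Lemma~\ref{lem:horn} then gives a quantum protocol with $\lceil\log_md\rceil=o(N)$ further collisions, hence at most $N$ in all. Its output is within $o(1)$ of $q$, and its cost is at most
\[
 \Phi(p^\theta)-\Phi(q^\theta)+\frac{\W_\theta(p,q)^2}{2V(1-3\eps)N}+o(1+\Lambda^2/N).
\]
Letting $\eps\downarrow0$ proves part (ii).

\end{document}
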